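\documentclass[reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Rr}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title[Local smoothing with Kato potentials]{Sharp local smoothing for the wave equation\\ with Kato class potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35J10, 42B15, 42B37}

\begin{document}

\begin{abstract}
We find the critical exponent in Sogge's local smoothing problem for the equation $u_{tt}-\Delta u+Vu=0$ in three space dimensions, where $V$ is a real potential of any size in $\K_0\cap L^r$. Here $\K_0$ is the closure of $C_c^\infty$ in the global Kato norm and $1\le r\le 3/2$. For every $2<p<\infty$, the regularity gained by integrating in time is $2r-2$ times the Euclidean gain, up to the endpoint, and this is optimal for generic $V$.

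In particular, Sogge's full range holds in $\K_0\cap L^{3/2}$. On the other hand, there are nonnegative, compactly supported potentials of arbitrarily small Kato norm with no local smoothing for any $p$, although they obey the Euclidean dispersive and Strichartz estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $H=-\Delta+V$ on $\R^3$, where the real potential $V$ lies in $\K_0$, the closure of $C_c^\infty$ in the norm
$$
\|V\|_\K=\sup_{x\in\R^3}\int_{\R^3}\frac{|V(y)|}{|x-y|}\dd y.
$$
The wave equation $u_{tt}+Hu=0$ with Cauchy data $(f_0,f_1)$ has the solution
$$
u(t)=\cos(t\sqrt H)f_0+S_V(t)f_1,\qquad S_V(t)=\frac{\sin(t\sqrt H)}{\sqrt H}.
$$
Given $2<p<\infty$, the local smoothing problem asks for which $s$ one has
\begin{equation}\label{LS}
\|u\|_{L^p([0,T]\times\R^3)}\le C_T\big(\|f_0\|_{W^{s,p}}+\|f_1\|_{W^{s-1,p}}\big)
\end{equation}
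for all $T>0$ and all Schwartz data.

For $s>1-2/p$, the bound holds at each fixed time, for every $V\in\K_0$; see Proposition \ref{fixed}. Local smoothing means that \eqref{LS} holds for some $s<1-2/p$. When $V=0$ the critical value is $\max(0,1-3/p)$, as conjectured by Sogge \cite{sogge}. For $1\le r\le 3/2$ put
\begin{equation}\label{sr}
s_r(p)=(3-2r)\Big(1-\frac2p\Big)+(2r-2)\max\Big(0,1-\frac3p\Big)
=\begin{cases}(3-2r)(1-2/p),&2<p\le3,\\ 1-2r/p,&3\le p<\infty.\end{cases}
\end{equation}
Thus $s_1(p)$ is the fixed-time exponent and $s_{3/2}(p)$ is Sogge's exponent. We prove that $s_r(p)$ is the critical exponent for the class $\K_0\cap L^r$.

\begin{theorem}[Section \ref{upper}, local smoothing bounds]\label{main1}
Let $1\le r\le3/2$ and let $V\in\K_0\cap L^r$ be real. Then \eqref{LS} holds for $2<p<\infty$ and $s>s_r(p)$.
\end{theorem}

No condition is imposed on the size or sign of $V$, or on the spectrum of $H$. For $r>1$ the proof takes the Euclidean estimate as an input; its sources are given in Section \ref{free}.

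Given a nonempty open set $O\subset\R^3$, let $X_r(O)$ be the closure of the real functions in $C_c^\infty(O)$ in the norm $\|V\|_\K+\|V\|_{L^r}$. Let $X_r^+(O)$ be the closure of the nonnegative ones. Both are complete metric spaces contained in $\K_0\cap L^r$.

\begin{theorem}[Section \ref{lower}, sharpness]\label{main2}
Let $1\le r\le3/2$ and let $X$ be either $X_r(O)$ or $X_r^+(O)$. There is a dense $G_\delta$ set of potentials $V\in X$ for which the estimate
\begin{equation}\label{loc}
\|S_V(t)f\|_{L^p(\Omega)}\le C\|f\|_{W^{s-1,p}},\qquad f\in C_c^\infty(\R^3),
\end{equation}
fails for every $2<p<\infty$, every $s<s_r(p)$, and every nonempty open set $\Omega\subset(0,\infty)\times O$.
\end{theorem}

For $r=1$, local smoothing disappears altogether. This remains so when regularity is measured by powers of $H$.

\begin{corollary}[Appendix \ref{half}, absence of local smoothing]\label{none}
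For every ball $O$ and every $\epsilon>0$ there is $0\le V\in\K_0$, vanishing outside $O$ and with $\|V\|_\K<\epsilon$, with the following property. If $2<p<\infty$ and $s<1-2/p$, then \eqref{LS} fails, and so does
\begin{equation}\label{HW}
\|e^{it\sqrt H}(1+H)^{-s/2}\phi\|_{L^p(I\times\R^3)}\le C\|\phi\|_{L^p},\qquad\phi\in L^2\cap L^p,
\end{equation}
on every nonempty bounded open interval $I\subset(0,\infty)$.
\end{corollary}

The endpoint $s=s_r(p)$ is not addressed here.

\subsection{The free case}\label{free}
The sharp fixed-time exponent $1-2/p$ is due to Miyachi \cite{miyachi} and Peral \cite{peral}. In $\R^3$, Sogge's conjecture states that
\begin{equation}\label{E}
\|e^{it\sqrt{-\Delta}}f\|_{L^p([1,2]\times\R^3)}\les\|f\|_{W^{\sigma,p}}
\end{equation}
for $2<p<\infty$ and $\sigma>\max(0,1-3/p)$. The first sharp bounds of this kind were obtained in the plane by Wolff \cite{wolff}, and the planar conjecture was proved by Guth, Wang and Zhang \cite{gwz}. In three dimensions, \eqref{E} follows for $p\ge4$ from the decoupling theorem of Bourgain and Demeter \cite{bd}. It is proved for $p\ge10/3$ in the preprint \cite{ghlw} of Gan, He, Li and Wu, and for all $2<p<\infty$ in the preprint \cite[Theorem 1.1]{openai} of OpenAI, by interpolation from $p=3$.

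Theorem \ref{main1} relies on these preprints only when $r>1$ and $p<4$. Theorem \ref{main2} and Corollary \ref{none} do not use \eqref{E}.

\subsection{Discussion of the results}
The Kato norm scales like the Laplacian, and many Euclidean estimates are known to be stable in it. Rodnianski and Schlag \cite{rs} proved Schr\"odinger decay for $\|V\|_\K<4\pi$. For the wave equation, dispersive and Strichartz estimates were obtained by D'Ancona and Pierfelice \cite{dp} and by Beceanu and Goldberg \cite{bg}, who also bounded the sine propagator on $L^p$. Heat and Poisson kernel bounds are in \cite{bg2}. On compact three-manifolds, Blair, Sire and Sogge \cite{bss} proved the sharp spectral cluster and Strichartz estimates for Kato potentials in $L^{3/2}$.

To our knowledge, it was not known whether local smoothing belongs on this list. The Euclidean estimate carries over to the continuous spectrum of $H$ when the wave operators are bounded on $L^p$, as in \cite{yajima} and \cite{bec}. Those results need weighted decay and, away from at most one point, local integrability better than $L^{3/2}$. The closest work is that of Chen, Fan, Jiang, Liu and Zheng \cite{cfjlz} on pointwise convergence. For potentials in $L^{n/2}_{loc}(\R^n)$ they deduce local bounds in $L^2_xL^p_t$ from Euclidean local smoothing. Locally, this norm is weaker than the one in \eqref{LS}.

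When the principal part is perturbed, some of the Euclidean gain can be lost, as shown by Minicozzi and Sogge \cite{ms} and, for stratified media, by Lee and Rose \cite{lr}. Some gain nevertheless survives even for $C^{1,1}$ coefficients, by Rozendaal and Schippa \cite{rosc}. Corollary \ref{none} shows that a small perturbation of order zero can remove the whole gain. In particular, finite propagation speed together with the Euclidean dispersive, Strichartz and Gaussian bounds implies no local smoothing at all.

Our starting point is that the total variation in time of the perturbed wave kernel is $O(|x-y|^{-1})$. Bounds of this type were developed by Beceanu and Goldberg; see \cite{bg} and \cite{bg2}. We need only an exponentially damped version, which we prove by summing the Born series as in \cite{rs}. Damping combined with a dyadic decomposition of the time frequency is also used in \cite{cfjlz}. The main new step in the upper bound is Proposition \ref{radiation}, which bounds the wave radiated by a part of $V$ in terms of the mass of that part.

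For the lower bound we place small scatterers along a segment and focus a spherical pulse on each. The focus moves along the segment at unit speed, so the scattered pulses add up in the forward direction. Between consecutive scatterers we focus further pulses of the opposite sign. These keep the initial data from concentrating and are hardly scattered. The arrangement resembles the Smith--Purcell effect \cite{sp} run backwards in time.

\section{Notation and preliminary estimates}

We use the following notation.
\begin{itemize}
\item $A\les B$ means $A\le CB$, and $A\sim B$ means $A\les B\les A$. Also $\langle\tau\rangle=(1+\tau^2)^{1/2}$.
\item $W^{s,p}=(1-\Delta)^{-s/2}L^p$ and $H^s=W^{s,2}$.
\item For a weight $w(x)\ge0$, $L^p(w)=L^p(\R^{1+3};w(x)\dd t\dd x)$. Unweighted norms are written $\|\cdot\|_p$.
\item $g_a(x)=e^{-a|x|}/(4\pi|x|)$ and $g=g_1$.
\item For $\operatorname{Im}\zeta>0$, $R_0(\zeta^2)=(-\Delta-\zeta^2)^{-1}$ has the kernel $e^{i\zeta|x-y|}/(4\pi|x-y|)$.
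\item $P_\lambda$ and $Q_\mu$, where $\lambda,\mu\in\{1,2,4,\dots\}$, are smooth inhomogeneous Littlewood--Paley projections in $x$ and in $t$ respectively. The enlarged projection $\tilde Q_\mu$ satisfies $Q_\mu\tilde Q_\mu=Q_\mu$.
\end{itemize}

For $a\ge1$ define the seminorm
$$
\kappa_a(V)=\sup_{x,z\in\R^3}\int_{\R^3}\frac{e^{-(a-1)|x-y|}|V(y)|}{|y-z|}\dd y\le\|V\|_\K.
$$
Since $\kappa_a(V)\les(a-1)^{-2}\|V\|_\infty$, we have $\kappa_a(V)\to0$ as $a\to\infty$ for every $V\in\K_0$. We always choose $a$ so that
\begin{equation}\label{adm}
\kappa_a(V)\le\pi.
\end{equation}
Then
\begin{equation}\label{3G}
\int g_a(x-y)|V(y)|\dd y\le\frac14,\qquad\int g_a(x-y)|V(y)|g(y-z)\dd y\le\frac12\,g(x-z).
\end{equation}
The first bound is immediate. The second follows from the familiar $3G$ inequality
$$
g_a(x-y)g(y-z)\le g(x-z)\,\frac{e^{-(a-1)|x-y|}}{4\pi}\Big(\frac1{|x-y|}+\frac1{|y-z|}\Big),
$$
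which is a consequence of $|x-z|\le|x-y|+|y-z|$.

By \eqref{3G} and Schur's test,
\begin{equation}\label{BS}
\big\||V|^{1/2}R_0(\zeta^2)|V|^{1/2}\big\|_{L^2\to L^2}\le\tfrac14,\qquad\zeta=\tau+ia,\quad\tau\in\R.
\end{equation}
For $\tau=0$ this says that $|V|\le\frac14(-\Delta+a^2)$ as forms. So $H$ is self-adjoint with form domain $H^1$, and $H+a^2\ge\frac34(-\Delta+a^2)$. In particular $H\ge-a^2/4$, and the spectral theorem gives
\begin{equation}\label{energy}
\|u(t)\|_2\les(1+t)e^{at/2}\big(\|f_0\|_2+\|f_1\|_{H^{-1}}\big),\qquad t\ge0.
\end{equation}

The damped free and perturbed retarded operators are
$$
\Rr G(t,x)=\int_{\R^3}g_a(x-y)\,G(t-|x-y|,y)\dd y,\qquad\Rr_V=\sum_{n\ge0}(-\Rr V)^n\Rr.
$$
Both commute with time translations. The Fourier transform $\tilde G(\tau)=\int e^{i\tau t}G(t)\dd t$ turns $\Rr$ into $R_0(\zeta^2)$, with $\zeta=\tau+ia$.

\begin{lemma}\label{born}
Let $V\in\K_0$ be real and assume \eqref{adm}.
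\begin{enumerate}
\item[(i)] $\Rr V$ has norm at most $1/4$ on $L^\infty(\R^{1+3})$ and on $L^2(|V|)$. It is bounded from $L^2(|V|)$ to $L^2(\R^{1+3})$.
\item[(ii)] For $1\le p\le\infty$,
\begin{equation}\label{kernel}
\|\Rr_VG(\cdot,x)\|_{L^p_t}\le2\int g(x-y)\|G(\cdot,y)\|_{L^p_t}\dd y.
\end{equation}
In particular, $\Rr_V$ is bounded on $L^p(\R^{1+3})$.
\item[(iii)] Let $u$ and $u_0$ be the perturbed and the free solution with data $(f_0,f_1)\in H^1\times L^2$. Set $v=e^{-at}\one_{t>0}u$ and $v_0=e^{-at}\one_{t>0}u_0$. Then
\begin{equation}\label{series}
v=\sum_{n\ge0}(-\Rr V)^nv_0=v_0-\Rr_V(Vv_0).
\end{equation}
If $v_0$ is bounded, then $v=(1+\Rr V)^{-1}v_0$ in $L^\infty$ and $\|v\|_\infty\le\frac43\|v_0\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $L^\infty$ bound is the first part of \eqref{3G}. By Cauchy--Schwarz,
$$
|\Rr(V\psi)(t,x)|^2\le\frac14\int g_a(x-y)|V(y)||\psi(t-|x-y|,y)|^2\dd y.
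$$
Integrating against $|V(x)|\dd t\dd x$ or against $\dd t\dd x$ gives the other two claims.

(ii) By Minkowski's inequality, $\|\Rr G(\cdot,x)\|_{L^p_t}\le\int g_a(x-y)\|G(\cdot,y)\|_{L^p_t}\dd y$. Since $g_a\le g$, induction and the second part of \eqref{3G} show that the $n$-th term of $\Rr_V$ obeys \eqref{kernel} with the constant $2^{-n}$. Summing in $n$ proves \eqref{kernel}. The last claim follows because $g\in L^1$.

(iii) By \eqref{energy} and the spectral theorem, $\tilde v(\tau)=(H-\zeta^2)^{-1}(f_1-i\zeta f_0)$, and likewise for $v_0$. The resolvent identity reads $\tilde v=\tilde v_0-R_0(\zeta^2)V\tilde v$. By \eqref{BS} it can be iterated, giving $\tilde v=\sum_n(-R_0(\zeta^2)V)^n\tilde v_0$ for each $\tau$. Since $v_0\in L^2_tH^1_x\subset L^2(|V|)$, part (i) shows that the series in \eqref{series} converges in $L^2(\R^{1+3})$. Plancherel's theorem identifies its sum with $v$. The last assertion follows from (i).
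\end{proof}

We shall estimate one frequency at a time. For $f_0,f_1\in L^2\cap L^p$, let $u^\lambda$ be the solution with data $(P_\lambda f_0,\lambda P_\lambda f_1)$. A bound
\begin{equation}\label{dyadic}
\|u^\lambda\|_{L^p([0,T]\times\R^3)}\les\lambda^\gamma\big(\|f_0\|_p+\|f_1\|_p\big),
\end{equation}
uniform in $\lambda$, implies \eqref{LS} for all $s>\gamma$ by summing a geometric series. Such bounds can be interpolated in $p$ by the Riesz--Thorin theorem. The same remarks apply at a fixed time.

The next statement is a version, local in time, of the $L^p$ theory in \cite{bg}.

\begin{proposition}[Fixed-time bounds]\label{fixed}
If $V\in\K_0$ is real, $2\le p<\infty$ and $s>1-2/p$, then
$$
\sup_{0\le t\le T}\|u(t)\|_p\le C_T\big(\|f_0\|_{W^{s,p}}+\|f_1\|_{W^{s-1,p}}\big).
$$
\end{proposition}

\begin{proof}
By \eqref{energy}, $\|u^\lambda(t)\|_2\les\|f_0\|_2+\|f_1\|_2$ on $[0,T]$. Kirchhoff's formula bounds the free solution with the same data by $C(1+t)\lambda(\|f_0\|_\infty+\|f_1\|_\infty)$. Hence Lemma \ref{born}(iii) gives $\|u^\lambda(t)\|_\infty\les\lambda(\|f_0\|_\infty+\|f_1\|_\infty)$ for almost every $t\in[0,T]$, and then for every $t$ by continuity in $L^2$. Interpolate and sum in $\lambda$.
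\end{proof}

\section{Local smoothing bounds}\label{upper}

In this section $V\in\K_0$ is real, $a$ satisfies \eqref{adm}, and constants may depend on both. We begin with a weighted resolvent bound, of the kind familiar from Kato's theory of smooth perturbations \cite{kato}.

\begin{lemma}\label{resolvent}
Let $0<\epsilon<1/2$. Uniformly in $y\in\R^3$ and $\tau\in\R$,
$$
\big\|g(\cdot-y)^{1/2}R_0((\tau+ia)^2)|V|^{1/2}\big\|_{L^2\to L^2}\les\langle\tau\rangle^{-1/2+\epsilon}.
$$
\end{lemma}

\begin{proof}
The constant will depend on $V$ only through $\|V\|_\K$, so we may take $y=0$. Let $\psi_1,\psi_2$ be bounded, compactly supported and of unit $L^2$ norm. Put $\phi_1=|V|^{1/2}\psi_1$ and $\phi_2=g^{1/2}\psi_2$; both lie in $L^1\cap L^2$. For $k>0$, Schur's test gives
$$
\|\hat\phi_1(k\,\cdot)\|_{L^2(S^2)}^2=4\pi\iint\frac{\sin(k|x-x'|)}{k|x-x'|}\,\phi_1(x)\overline{\phi_1(x')}\dd x\dd x'\le4\pi k^{-1}\|V\|_\K.
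$$
Fix $\beta\in(\frac12,\frac12+\epsilon)$. Then $g(x)\les|x|^{-2\beta}$, so $\|\hat\phi_2\|_{\dot H^\beta}\les1$. The trace theorem $\dot H^\beta(\R^3)\to L^2(S^2)$, valid for $\frac12<\beta<\frac32$, and scaling give $\|\hat\phi_2(k\,\cdot)\|_{L^2(S^2)}\les k^{\beta-3/2}$. By Plancherel's theorem in polar coordinates, with $\zeta=\tau+ia$,
$$
|\langle R_0(\zeta^2)\phi_1,\phi_2\rangle|\les\int_0^\infty\frac{k^\beta\dd k}{|k^2-\zeta^2|}\le\int_0^\infty\frac{k^\beta\dd k}{\langle k-|\tau|\rangle\langle k+|\tau|\rangle}\les\langle\tau\rangle^{\beta-1}\log(2+|\tau|).
$$
Since $\beta-1<-\frac12+\epsilon$, the lemma follows.
\end{proof}

The next estimate includes all orders of multiple scattering. Even so, it involves only the mass of the part of $V$ at which the wave is first scattered.

\begin{proposition}\label{radiation}
Let $3\le p<\infty$ and $\epsilon>0$. Let $E\subset\R^3$ be measurable with $M_E=\int_E|V|<\infty$. Uniformly in $E$ and $\mu$,
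$$
\|Q_\mu\Rr_V(V\one_E\psi)\|_p\les\mu^{-1/p+\epsilon}M_E^{1/p}\,\|\psi\|_{L^p(|V|\one_E)}.
$$
\end{proposition}

\begin{proof}
We may assume that $M_E>0$ and $\epsilon<1/2$. Let $U=g*(|V|\one_E)$, so that $0<U\le\|V\|_\K$. Consider the linear operator
$$
\mathcal T\psi=U^{-1}Q_\mu\Rr_V(V\one_E\psi).
$$
By \eqref{kernel} with $p=\infty$,
\begin{equation}\label{Tinf}
\|\mathcal T\psi\|_\infty\les\|\psi\|_{L^\infty(|V|\one_E)}.
\end{equation}

Next, write $\Rr_V(V\one_E\psi)=\Rr(V\Psi)$ with $\Psi=\sum_n(-\Rr V)^n(\one_E\psi)$. By Lemma \ref{born}(i), $\|\Psi\|_{L^2(|V|)}\le\frac43\|\psi\|_{L^2(|V|\one_E)}$. Lemma \ref{resolvent} and Plancherel's theorem in $t$ give, for every $y$,
$$
\iint g(x-y)\,|Q_\mu\Rr(V\Psi)(t,x)|^2\dd t\dd x\les\mu^{-1+2\epsilon}\|\psi\|^2_{L^2(|V|\one_E)}.
$$
Integrate this against $|V(y)|\one_E(y)\dd y$. The weight on the left becomes $U(x)$, so
\begin{equation}\label{T2}
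\|\mathcal T\psi\|_{L^2(U^3)}^2\les\mu^{-1+2\epsilon}M_E\,\|\psi\|^2_{L^2(|V|\one_E)}.
\end{equation}
Interpolating between \eqref{Tinf} and \eqref{T2}, we get
$$
\|\mathcal T\psi\|_{L^p(U^3)}^p\les\mu^{-1+2\epsilon}M_E\,\|\psi\|^p_{L^p(|V|\one_E)}.
$$
Since $p\ge3$ and $U$ is bounded, $U^p\les U^3$. Therefore $\|U\mathcal T\psi\|_p\les\|\mathcal T\psi\|_{L^p(U^3)}$, which proves the claim.
\end{proof}

\begin{proposition}[Transfer of the Euclidean estimate]\label{transfer}
Suppose that \eqref{E} holds for some $3\le p<\infty$ and $\sigma\ge0$. Let $1\le r\le3/2$ and let $V\in\K_0\cap L^r$ be real. Then \eqref{dyadic} holds for every $\gamma>\sigma+(3-2r)/p$.
\end{proposition}

\begin{proof}
Normalize $\|f_0\|_p+\|f_1\|_p=1$. Let $v$ and $v_0$ be as in Lemma \ref{born}(iii), for the data $(P_\lambda f_0,\lambda P_\lambda f_1)$. Fix $0<\epsilon<1/p$. It suffices to show that $\|v\|_p\les\lambda^{\sigma+(3-2r)/p+\epsilon}$.

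We first estimate the free wave. For $\lambda\ge2$, $u_0$ is a sum of two half-waves whose data have frequency $\sim\lambda$ and $L^p$ norm $O(1)$. Rescaling \eqref{E} and its complex conjugate gives
$$
\|u_0\|_{L^p([\theta,2\theta]\times\R^3)}\les\theta^{1/p}(\theta\lambda)^\sigma,\qquad\theta\ge1/\lambda.
$$
For $0\le t\le1/\lambda$, and for all $t\ge0$ when $\lambda=1$, we use instead the bound $\|u_0(t)\|_p\les1+t\lambda$ from Kirchhoff's formula. Summing over dyadic $\theta$ with the weight $e^{-a\theta}$, we obtain
\begin{equation}\label{v0}
\|v_0\|_p\les\lambda^\sigma.
\end{equation}

At low time frequencies this improves to
\begin{equation}\label{v0mu}
\|\tilde Q_\mu v_0\|_p\les\lambda^\sigma\min(1,\mu/\lambda)^{1-1/p}.
\end{equation}
Only the case $\mu<\lambda$ needs proof. In the sense of distributions,
$$
-\Delta v_0=-(\partial_t+a)^2v_0+\delta_0(t)\,\lambda P_\lambda f_1+[(\partial_t+a)\delta_0](t)\,P_\lambda f_0.
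$$
Apply $\tilde Q_\mu$ and invert the Laplacian at frequency $\lambda\ge2$. Since $\|\tilde Q_\mu\delta_0\|_{L^p_t}\les\mu^{1-1/p}$, Bernstein's inequality gives
$$
\|\tilde Q_\mu v_0\|_p\les\lambda^{-2}\big(\mu^2\lambda^\sigma+\mu^{1-1/p}\lambda\big),
$$
and \eqref{v0mu} follows.

Now split the potential according to its size. For dyadic $m$ with $1\le m<\lambda^2$ let $E_m=\{m<|V|\le2m\}$, and for $m=\lambda^2$ let $E_m=\{|V|>\lambda^2\}$. Put $\psi=\tilde Q_\mu v_0$. We claim that, for all dyadic $1\le m\le\lambda^2$,
\begin{equation}\label{levels}
M_{E_m}\le m^{1-r}\|V\|_r^r,\qquad\|\psi\|_{L^p(|V|\one_{E_m})}^p\les m\|\psi\|_p^p.
\end{equation}
Both bounds are clear, except for the second one when $m=\lambda^2$. In that case write $\psi=\chi_\lambda*\psi$, with convolution in $x$, where $\chi_\lambda=\lambda^3\chi(\lambda\,\cdot)$ and $\chi$ is a fixed Schwartz function. Then $|\psi|^p\les|\chi_\lambda|*|\psi|^p$. Moreover $|\chi_\lambda(x)|\les\lambda^2/|x|$, so $\int|V(x)||\chi_\lambda(x-y)|\dd x\les\lambda^2\|V\|_\K$. This proves \eqref{levels}.

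Since $\tilde Q_\mu$ commutes with $\Rr_V$ and with functions of $x$, Proposition \ref{radiation} and \eqref{levels} yield
$$
\|Q_\mu\Rr_V(V\one_{E_m}v_0)\|_p\les\mu^{-1/p+\epsilon}\,m^{(2-r)/p}\,\|\tilde Q_\mu v_0\|_p.
$$
Sum over $m\le\lambda^2$, then over $\mu$ using \eqref{v0mu}:
$$
\|\Rr_V(V\one_{|V|>1}v_0)\|_p\les\lambda^{\sigma+(4-2r)/p}\sum_\mu\mu^{-1/p+\epsilon}\min(1,\mu/\lambda)^{1-1/p}\les\lambda^{\sigma+(3-2r)/p+\epsilon}.
$$
The last sum is dominated by the term $\mu=\lambda$, because $p>2$ and $\epsilon<1/p$. Finally, $\|\Rr_V(V\one_{|V|\le1}v_0)\|_p\les\lambda^\sigma$ by Lemma \ref{born}(ii) and \eqref{v0}. The conclusion follows from \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The case $r=1$ is contained in Proposition \ref{fixed}. Let $r>1$. For $p\ge3$, \eqref{E} holds for all $\sigma>1-3/p$, so Proposition \ref{transfer} gives \eqref{dyadic} for all $\gamma>1-2r/p$. At $p=3$ this condition reads $\gamma>(3-2r)/3$. At $p=2$, \eqref{dyadic} holds with $\gamma=0$ by \eqref{energy}. Interpolation gives \eqref{dyadic} for $2<p<3$ and all $\gamma>(3-2r)(1-2/p)$. It remains to sum in $\lambda$.
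\end{proof}

\section{Sharpness}\label{lower}

Theorem \ref{main2} will follow by a category argument from the following construction.

\begin{proposition}\label{array}
Let $1\le r\le3/2$, $2<p<\infty$ and $-1\le s<s_r(p)$. Let $V_0\in C_c^\infty(\R^3)$ be real and let $\Omega\subset(0,\infty)\times O$ be open and nonempty. There is a constant $C$ with the following property. For every sufficiently small $\eta>0$ and all large $\lambda$ there are $0\le W\in C_c^\infty(O)$ and $f\in C_c^\infty(\R^3)$, depending on $\lambda$, such that $\|W\|_\K+\|W\|_r\le C\eta$ and
$$
\lim_{\lambda\to\infty}\frac{\|S_{V_0}(t)f-S_{V_0+W}(t)f\|_{L^p(\Omega)}}{\|f\|_{W^{s-1,p}}}=\infty.
$$
\end{proposition}

\begin{proof}
After a translation in $x$, there are $t_*,b>0$ such that $\{|t-t_*|\le4b,\ |x|\le4b\}\subset\Omega$. Fix $a$ with $\kappa_a(V_0)\le\pi/2$. Constants below may depend on $V_0,a,t_*,b,p,r,s$, but not on $\eta$ or $\lambda$. Set
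$$
\Lambda=(\log\lambda)^2,\qquad d=\Lambda/\lambda,\qquad N=2\lceil\lambda^{3-2r}\Lambda^{-2}\rceil,\qquad\ell=Nd.
$$
As $\lambda\to\infty$ we have $\ell\to0$ and $N/\lambda\to0$, while $N\les\lambda^{3-2r}$. For $1\le j\le N$ let
$$
y_j=jd\,e_3,\qquad t_j=t_*+jd,\qquad\rho_j(x)=|x-y_j|,\qquad B_j=B(y_j,1/(8\lambda)).
$$
The points $y_j$ are equally spaced on a line, so for all $x$
\begin{equation}\label{harmonic}
\sum_{j:\ \rho_j(x)\ge d/2}\frac1{\rho_j(x)}\les\frac{\log N}d\les\frac\lambda{\log\lambda},\qquad\sum_{j=1}^N\min\Big(\lambda,\frac1{\rho_j(x)}\Big)\les\lambda.
\end{equation}

\emph{The potential.} Fix $0\le\phi\in C_c^\infty(B(0,1/8))$ with $\int\phi=1$, and put
$$
W(x)=\eta\lambda^2\sum_{j\text{ even}}\phi(\lambda(x-y_j)).
$$
For large $\lambda$, $W\in C_c^\infty(O)$. The Newtonian potential of the $j$-th term is $O(\eta\lambda^{-1}\min(\lambda,\rho_j^{-1}))$. By \eqref{harmonic} and a direct computation,
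\begin{equation}\label{W}
\|W\|_\K\les\eta,\qquad\|W\|_r^r\les\eta^rN\lambda^{2r-3}\les\eta^r,\qquad\|W\|_1=\frac{\eta N}{2\lambda}.
\end{equation}
For small $\eta$, condition \eqref{adm} thus holds for both $V_0$ and $V_0+W$.

\emph{The incident wave.} Fix an odd function $h\in C_c^\infty((-1,1))$ with $h(\theta)=\theta$ for $|\theta|\le1/2$. The functions
$$
F_j(t,x)=\frac{h(\lambda(t-t_j+\rho_j))-h(\lambda(t-t_j-\rho_j))}{\rho_j}
$$
are smooth solutions of the free wave equation on $\R^{1+3}$. They satisfy
\begin{equation}\label{Fj}
|F_j|\les\min(\lambda,\rho_j^{-1}),\qquad F_j=2\lambda\quad\text{when }|t-t_j|+\rho_j\le\frac1{2\lambda}.
\end{equation}
For each $x$, $F_j(\cdot,x)$ is supported in a set of measure at most $4/\lambda$. Let
$$
F=\sum_{j=1}^N(-1)^jF_j,\qquad u_0(t,x)=F(t,x)-F(-t,x),\qquad v_0=e^{-at}\one_{t>0}u_0.
$$
By \eqref{harmonic} and \eqref{Fj},
\begin{equation}\label{incident}
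|v_0|\les\sum_j\rho_j^{-1},\qquad\|v_0\|_\infty\les\lambda,\qquad\sup_x\int|v_0(t,x)|\dd t\les1.
\end{equation}
When $t\ge0$, $F(-t,\cdot)$ vanishes on all the balls $B_j$. On $B_j$, the terms of $F$ other than $F_j$ contribute $O(\lambda/\log\lambda)$, by \eqref{harmonic}. Hence, for large $\lambda$,
\begin{equation}\label{focus}
u_0(t,y)\ge\lambda\qquad\text{if $j$ is even, }y\in B_j\text{ and }|t-t_j|\le\frac3{8\lambda}.
\end{equation}

\emph{The initial data.} For $k\in C_c^\infty((-1,1))$ define
$$
\Phi[k](x)=\sum_{j=1}^N(-1)^j\,\frac{k(\lambda(\rho_j(x)-t_j))}{\rho_j(x)}.
$$
The free solution $u_0$ has Cauchy data $(0,f)$, where $f=2\lambda\Phi[h']$. Since $h$ is odd, it has a primitive $h_1\in C_c^\infty((-1,1))$, and $f=2\lambda^{-1}\Delta\Phi[h_1]$.

The support of $\Phi[k]$ lies in $N$ spherical shells of total volume $O(N/\lambda)$. On this set all the $\rho_j$ are at least $t_*/2$. For fixed $x$ the sequence $\rho_j(x)-t_j$ is nonincreasing, because $|\rho_{j+1}-\rho_j|\le d=t_{j+1}-t_j$. Grouping the terms in consecutive pairs, we obtain
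$$
\|\Phi[k]\|_\infty\les\|k'\|_1+\ell\|k\|_\infty.
$$
Therefore $\|f\|_p\les\lambda(N/\lambda)^{1/p}$ and $\|f\|_{W^{-2,p}}\les\lambda^{-1}(N/\lambda)^{1/p}$. As $-1\le s\le1$, interpolation gives
\begin{equation}\label{data}
\|f\|_{W^{s-1,p}}\les\lambda^s(N/\lambda)^{1/p}.
\end{equation}

\emph{Single scattering.} Write $x=(x',x_3)$. For $2\ell\le D\le b$ let
$$
\Gamma=\Big\{(t,x):\ D\le x_3\le2D,\quad|x'|\le\frac D{4\sqrt{\lambda\ell}},\quad\big|t-t_*-|x|\big|\le\frac1{8\lambda}\Big\}.
$$
Then $\Gamma\subset\Omega$ and $|\Gamma|\sim D^3/(N\Lambda\lambda)$. If $(t,x)\in\Gamma$ and $y\in\operatorname{supp}W$, then $|x-y|\sim D$.

Let $(t,x)\in\Gamma$. For $0\le z\le\ell$, the angle $\alpha(z)$ between $x-ze_3$ and $e_3$ satisfies $\tan\alpha(z)\le2|x'|/D$. Since $1-\cos\alpha\le\frac12\tan^2\alpha$,
$$
0\le|x-y_j|+jd-|x|=\int_0^{jd}(1-\cos\alpha(z))\dd z\le\frac{2\ell|x'|^2}{D^2}\le\frac1{8\lambda}.
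$$
It follows that $\big|t-|x-y|-t_j\big|\le3/(8\lambda)$ for every $j$ and every $y\in B_j$. By \eqref{focus} and \eqref{W},
\begin{equation}\label{mainterm}
\Rr(Wv_0)(t,x)=e^{-at}\int\frac{W(y)\,u_0(t-|x-y|,y)}{4\pi|x-y|}\dd y\ges\frac{\lambda\|W\|_1}D\sim\frac{\eta N}D\qquad\text{on }\Gamma.
\end{equation}

\emph{Multiple scattering.} Let $w=e^{-at}\one_{t>0}S_{V_0}(t)f$ and $v=e^{-at}\one_{t>0}S_{V_0+W}(t)f$. By Lemma \ref{born}(iii) both are $O(\lambda)$, and $(1+\Rr V_0)(w-v)=\Rr(Wv)$. Thus
\begin{equation}\label{split}
w-v=\Rr_{V_0}(Wv)=\Rr(Wv_0)+(\Rr_{V_0}-\Rr)(Wv_0)+\Rr_{V_0}\big(W(v-v_0)\big).
\end{equation}

For the second term, note that $\Rr_{V_0}-\Rr=-(1+\Rr V_0)^{-1}\Rr V_0\Rr$ and $|\Rr V_0\Rr G|\le\|V_0\|_\infty\Rr^2|G|$. The operator $\Rr^2$ is convolution with the bounded function $(8\pi)^{-1}e^{-at}\one_{|x|<t}$. Indeed, the Fourier transform in $t$ of this function is $ie^{i\zeta|x|}/(8\pi\zeta)$, which is the kernel of $R_0(\zeta^2)^2$. Hence, by \eqref{W} and \eqref{incident},
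\begin{equation}\label{err1}
\|(\Rr_{V_0}-\Rr)(Wv_0)\|_\infty\les\|Wv_0\|_{L^1(\R^{1+3})}\les\eta N/\lambda.
\end{equation}

For the third term we use \eqref{kernel} with $p=\infty$. It gives $\|w-v\|_\infty\les\|W\|_\K\|v\|_\infty\les\eta\lambda$. Since $g*|x|^{-1}$ is bounded, \eqref{kernel} and \eqref{incident} also give $\|w-v_0\|_\infty=\|\Rr_{V_0}(V_0v_0)\|_\infty\les N$. So $\|v-v_0\|_\infty\les\eta\lambda+N$, and one more application of \eqref{kernel} yields
\begin{equation}\label{err2}
\big|\Rr_{V_0}\big(W(v-v_0)\big)\big|\les(\eta\lambda+N)\frac{\|W\|_1}D\les\Big(\eta+\frac N\lambda\Big)\frac{\eta N}D\qquad\text{a.e.\ on }\Gamma.
\end{equation}
For small $\eta$ and large $\lambda$, the term \eqref{mainterm} dominates \eqref{err1} and \eqref{err2}. By \eqref{split}, $w-v\ges\eta N/D$ almost everywhere on $\Gamma$.

\emph{Conclusion.} By \eqref{data}, the quotient in the statement is at least a constant times
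$$
\frac{\eta N}D\Big(\frac{D^3}{N\Lambda\lambda}\Big)^{1/p}\lambda^{-s}\Big(\frac\lambda N\Big)^{1/p}=\eta\,\Lambda^{-1/p}N^{1-2/p}D^{3/p-1}\lambda^{-s}.
$$
If $p\le3$, take $D=b$. Up to a power of $\log\lambda$, this gives the lower bound $\eta\lambda^{(3-2r)(1-2/p)-s}$. If $p>3$, take $D=2\ell=2N\Lambda/\lambda$. The expression is then comparable to $\eta\Lambda^{2/p-1}N^{1/p}\lambda^{1-3/p-s}$, which is at least $\eta\lambda^{1-2r/p-s}$ up to a power of $\log\lambda$. In both cases the exponent of $\lambda$ is $s_r(p)-s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix rational numbers $p>2$ and $s\in[-1,s_r(p))$, an integer $n\ge1$, and an open ball $\Omega\subset(0,\infty)\times O$ with rational center and radius. Let $\mathcal A$ be the set of $V\in X$ for which \eqref{loc} holds with $C=n$.

The set $\mathcal A$ is closed. Indeed, if $V_i\to V$ in the Kato norm, then one value of $a$ satisfies \eqref{adm} for $V$ and for all large $i$, and $\Rr V_i\to\Rr V$ in operator norm on $L^\infty$. By Lemma \ref{born}(iii), $S_{V_i}(t)f\to S_V(t)f$ in $L^\infty(\Omega)$ for each $f\in C_c^\infty$.

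Suppose that $\mathcal A$ has nonempty interior in $X$. Then some test function $V_0$ is an interior point. If $\eta$ is small, the potentials $V_0+W$ of Proposition \ref{array} belong to $\mathcal A$ for all large $\lambda$; they lie in $X$ because $0\le W\in C_c^\infty(O)$. The quotient in that proposition is then at most $2n$, a contradiction.

There are countably many sets $\mathcal A$. By Baire's theorem the complement $\mathcal G$ of their union is a dense $G_\delta$. Suppose that $V\in\mathcal G$ satisfies \eqref{loc} for some $2<p<\infty$, $s<s_r(p)$ and $\Omega$. We may shrink $\Omega$ to a rational ball. By \eqref{energy}, \eqref{loc} also holds with $(p,s)=(2,0)$. Complex interpolation and the continuity of $s_r$ then give \eqref{loc} for a rational $p_1\in(2,p)$ close to $p$ and some $s_1<s_r(p_1)$. Increasing $s_1$, we may take it rational and at least $-1$. So $V$ belongs to one of the sets $\mathcal A$, which is impossible.
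\end{proof}

\appendix
\section{The half-wave group}\label{half}

Here we check that the loss of smoothing is not caused by measuring the data in Euclidean Sobolev spaces.

\begin{lemma}\label{compare}
Let $0\le V\in\K_0$, $2<p<\infty$ and $0<s<s'<1$. If \eqref{HW} holds on a bounded interval $I\subset(0,\infty)$, then $\|S_V(t)f\|_{L^p(I\times\R^3)}\les\|f\|_{W^{s'-1,p}}$ for all $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, for $\nu>0$ the operator $(H+\nu)^{-1}$ preserves positivity and has norm at most $\nu^{-1}$ on $L^p$, while $(H+\nu)^{-1}V$ is a contraction on $L^\infty$. We claim that for $\lambda\ge2$
\begin{equation}\label{res}
\|(H+\nu)^{-1}P_\lambda\|_{L^p\to L^p}\les\min(\nu^{-1},\nu^{-1/2}\lambda^{-1}).
\end{equation}
It suffices to prove the second bound for $p=2$ and $p=\infty$. For $p=2$, the inequality $H\ge-\Delta$ gives $\|(H+\nu)^{-1/2}P_\lambda\|\les\lambda^{-1}$, and $\|(H+\nu)^{-1/2}\|\le\nu^{-1/2}$. For $p=\infty$, write
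$$
(H+\nu)^{-1}P_\lambda=\big(1-(H+\nu)^{-1}V\big)(-\Delta+\nu)^{-1}P_\lambda.
$$
The kernel of $(-\Delta+\nu)^{-1}P_\lambda$ has $L^1$ norm $O((\lambda^2+\nu)^{-1})$, which proves \eqref{res}.

Let $\Theta(z)=z^{1/2}(1+z)^{s/2-1}$. Cauchy's formula along the cut $(-\infty,0]$ gives, for $z>0$,
$$
\Theta(z)=\int_0^\infty\frac{\omega(\nu)}{z+\nu}\dd\nu,\qquad|\omega(\nu)|\le\nu^{1/2}|1-\nu|^{s/2-1}.
$$
Since $|\omega(\nu)|/\nu$ is integrable, $\Theta(H)$ is bounded on $L^p$. By \eqref{res}, $\|\Theta(H)P_\lambda\|_{L^p\to L^p}\les\lambda^{s-1}$ and $\|(1+H)^{-1}P_\lambda\|_{L^p\to L^p}\les\lambda^{-1}$. Summing in $\lambda$ shows that both $\Theta(H)$ and $(1+H)^{-1}$ map $W^{s'-1,p}$ to $L^p$. Now write
$$
S_V(t)f=S_V(t)(1+H)^{-1}f+\sin(t\sqrt H)(1+H)^{-s/2}\,\Theta(H)f.
$$
The first term is controlled by Proposition \ref{fixed} with Sobolev exponent $1$. The second is controlled by \eqref{HW} and its complex conjugate, since $H$ commutes with complex conjugation.
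\end{proof}

\begin{proof}[Proof of Corollary \ref{none}]
The set given by Theorem \ref{main2} for $X=X_1^+(O)$ is dense, so it contains some $V$ with $\|V\|_\K<\epsilon$. For this $V$, \eqref{LS} fails whenever $s<s_1(p)=1-2/p$. Suppose that \eqref{HW} holds for such an $s$. Negative powers of $1+H$ are bounded on $L^p$, so we may assume that $s>0$. Lemma \ref{compare} then gives \eqref{loc} on $I\times O$ for every exponent in $(s,1-2/p)$, contradicting Theorem \ref{main2}.
\end{proof}

\end{document}
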